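\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conc}{conc}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The MacWilliams Extension Theorem for almost all codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the MacWilliams Extension Theorem, a linear Hamming isometry of a linear code is the restriction of a monomial map. We study the same question when the alphabet, the code and the isometry carry no algebraic structure. Over every fixed alphabet the extension theorem has a threshold of order $n/\log n$ codewords, where $n$ is the length: above it, almost every code has only extendable isometries. We also prove the extension theorem for every nonbinary code of dual distance at least four and every binary code of dual distance at least five. This covers all MDS codes of dimension other than two, linear or not, with a single exception.
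\end{abstract}

\section{Introduction}

The MacWilliams Extension Theorem \cite{macw} says that two linear codes over a finite field can be linearly isometric only for the obvious reason, namely through a monomial map. The theorem survives for pseudo-injective module alphabets with a cyclic socle and fails for all other finite modules, see \cite{wood}. Beyond this class, the question is which \emph{codes} satisfy it.

Let $A$ be a set with $q\ge2$ elements and let $d$ be the Hamming distance on $A^n$. A \emph{code} is any subset $C\subseteq A^n$, and an \emph{isometry} is any map $f:C\to A^n$ that preserves $d$. A map $A^n\to A^n$ is \emph{monomial} if it has the form
\[
(a_1,\dots,a_n)\mapsto\big(g_1(a_{\pi(1)}),\dots,g_n(a_{\pi(n)})\big),
\]
where $\pi\in S_n$ and $g_1,\dots,g_n$ are permutations of $A$. Following \cite{sahh}, call $C$ (metrically) \emph{rigid} if every isometry $f:C\to A^n$ extends to a monomial map.

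\begin{example}\label{ex-even}
The binary even weight code of length $4$ consists of four complementary pairs, and all its other distances equal $2$. It therefore has $2^4\cdot4!=384$ isometries onto itself. Only $192$ monomial maps preserve it, so it is not rigid.
\end{example}

Rigidity has been established for several special families. Solov'eva, Avgustinovich, Honold and Heise \cite{sahh} treated perfect codes and some MDS codes. Long binary codes containing a $2$-design are rigid \cite{as}, and so are certain equidistant codes \cite{kov}. On the other hand, a general code can be very far from rigid \cite{d-groups}. For linear isometries, Dyshko found a class of codes that satisfies the extension theorem whatever the alphabet is.

\begin{theorem}[see \cite{d-geom}]\label{thm-dyshko}
Let $A$ be a finite module over a ring $R$ and let $C\subseteq A^n$ be an $R$-linear MDS code of dimension $k\ne2$. Then all $R$-linear isometries of $C$ extend to $R$-linear monomial maps.
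\end{theorem}

For typical codes, the best result we know of comes from linear algebra. Write a binary code with $M$ words as an $M\times n$ matrix of signs. An isometry preserves the Gram matrix of the rows, and hence the real span of the columns. So the next theorem shows that almost all binary codes with at least $n+O(1)$ words are rigid.

\begin{theorem}[see \cite{kks}]\label{thm-kks}
There is a constant $c$ such that, for $M\ge n+c$, the span of $n$ random vectors from $\{\pm1\}^M$ contains no sign vectors other than these and their negatives, with probability tending to $1$ as $M\to\infty$.
\end{theorem}

With fewer than $n$ words, the columns typically span all of $\mathbb R^M$ and this argument gives nothing. Our main result, Theorem~\ref{thm-main}, shows that rigidity begins much earlier, and finds the order of the threshold for every alphabet. There are constants $c_1,c_2>0$, depending only on $q$, such that for $M\ge c_1n/\log n$ all but a proportion $e^{-c_2M}$ of the codes with $M$ words are rigid. For $\log n\ll M\le(4-\varepsilon)n/\log_qn$, almost none are. Thus the distances between the words determine a typical code as soon as they contain enough information to do so, up to a constant factor. The same order appears in the coin weighing problem of Erd\H os and R\'enyi \cite{er}. There one unknown word is recovered from its distances to known words, whereas here all the words are unknown.

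As in \cite{d-geom}, we start from an equation between indicator functions (Proposition~\ref{prop-criterion}). An entropy argument shows that every isometry of a typical code is close to a monomial map (Proposition~\ref{prop-approx}). A count of sparse solutions (Lemma~\ref{lem-count}) then removes the error.

We also give an explicit sufficient condition. By Theorem~\ref{thm-strength}, every orthogonal array of strength $3$ with $q\ge3$, and every one of strength $4$, is rigid. In Theorem~\ref{thm-mds} this removes all the linearity assumptions from Theorem~\ref{thm-dyshko}, with Example~\ref{ex-even} as the only exception.

Throughout, logarithms are natural unless a base is shown. The constants in $O(\cdot)$ depend only on $q$.

\section{Extension criterion}

List the codewords as the rows $x_1,\dots,x_M$ of a matrix $X$, and their images as the rows of a matrix $X'$. We allow repeated rows. Call $X$ and $X'$ \emph{isometric} if $d(x_i,x_l)=d(x'_i,x'_l)$ for all $i,l$. Monomial maps act on matrices row by row.

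For $y\in A^n$ let $e(y)\in\{0,1\}^{qn}$ be the vector of $n$ blocks whose $j$th block is the indicator function $\id_{y_j}$ on $A$. Let $J$ be the diagonal matrix with $qn$ entries $1$ followed by $qn$ entries $-1$. Put
\begin{gather*}
V_{j,a}=\{i\mid x_{ij}=a\},\qquad U_{j,a}=\{i\mid x'_{ij}=a\},\\
z_i=(e(x_i),e(x'_i)),\qquad \Delta_i=e(x_i)-e(x'_i).
\end{gather*}
Since $\ip{e(y)}{e(y')}=n-d(y,y')$, we have
\begin{equation}\label{eq-form}
\ip{z_i}{Jz_l}=d(x'_i,x'_l)-d(x_i,x_l).
\end{equation}

\begin{proposition}\label{prop-criterion}
Each of the following conditions holds if and only if $X$ and $X'$ are isometric:
\begin{gather}
\sum_{j,a}\id_{V_{j,a}\times V_{j,a}}=\sum_{j,a}\id_{U_{j,a}\times U_{j,a}},\label{eq-isometry}\\
\ip{\Delta_i}{e(x_l)}+\ip{\Delta_l}{e(x_i)}=\ip{\Delta_i}{\Delta_l}\quad\text{for all }i,l.\label{eq-linear}
\end{gather}
The matrix $X'$ is a monomial image of $X$ if and only if the $n$ partitions $\{U_{j,a}\}_{a\in A}$ are the $n$ partitions $\{V_{j,a}\}_{a\in A}$ in some order.
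\end{proposition}
\begin{proof}
At the point $(i,l)$, equation (\ref{eq-isometry}) reads $\ip{e(x_i)}{e(x_l)}=\ip{e(x'_i)}{e(x'_l)}$. Substituting $e(x'_i)=e(x_i)-\Delta_i$ gives (\ref{eq-linear}). Two columns define the same partition exactly when they differ by a permutation of $A$.
\end{proof}

\section{Approximate extension theorem}

\paragraph{Entropy and cumulants.}
We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy. Three known facts are used.
\begin{enumerate}
\item[(F1)] If an event is certain under the joint law of $(z,z')$ and has probability $p$ under the product of the marginals, then $I(z;z')\ge\log(1/p)$. This is the data processing inequality.
\item[(F2)] A random $x\in A^r$ can be coupled with a uniform $y\in A^r$ so that $\E\, d(x,y)\le\sqrt{r\,(r\log q-H(x))}$, see \cite{marton}.
\item[(F3)] If a random variable has mean $0$ and variance $1$, and its $j$th cumulant is at most $j!^2B^{-(j-2)}$ in absolute value for all $j\ge3$, then its distribution function is uniformly within $O(B^{-1/3})$ of the normal one, see \cite[Corollary 2.1]{ss} or \cite{djs}. In particular, it takes each value with probability $O(B^{-1/3})$.
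\end{enumerate}

For a tensor $Q$ let $\|Q\|$ be the Euclidean norm of the array of its entries. Let $K\ge1$. Call a random vector $z$ with finitely many values \emph{$K$-regular} if every polynomial $p$ satisfies
\[
\Var p(z)\le\sum_{k\ge1}\frac{K^k}{k!}\,\E\|\nabla^kp(z)\|^2 .
\]
Our first lemma obtains regularity at a small cost in entropy. It is in the spirit of the measure decompositions in \cite{austin,eldan}.

\begin{lemma}\label{lem-regular}
Let $\mathcal F$ be a nonempty set of $M$-tuples of vectors from $\{0,1\}^N$, and let $\theta>0$, $K\ge1$. There is a random element $Z=(z_1,\dots,z_M)$ of $\mathcal F$ such that
\begin{enumerate}
\item[(i)] $H(Z)\ge\log|\mathcal F|-(\theta+1/K)MN$;
\item[(ii)] $\sum_iI(z_i;z_l)\le N/\theta$ for every $l$;
\item[(iii)] every $z_i$ is $K$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be an independent standard Gaussian vector in $\mathbb R^N$. For a random $z\in\{0,1\}^N$ put $\Phi(z)=2D(z+\sqrt Kg\,\|\,\sqrt Kg)$. This is a continuous convex function of the law of $z$. It equals $\|z\|^2/K$ for constant $z$, so $0\le\Phi\le N/K$. Choose the law of $Z$ on $\mathcal F$ to maximize
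\[
H(Z)-\theta\sum_iH(z_i)+\sum_i\Phi(z_i).
\]
Comparison with the uniform law gives (i).

Now condition on the value of $z_l$. On average, the first term drops by $H(z_l)\le N$, the second grows by $\theta\sum_iI(z_i;z_l)$, and the third does not drop. Maximality gives (ii).

For (iii), put $Y=z_i+\sqrt Kg$ and let $\phi$ be a function of $z_i$ with mean zero. Multiply the law of $Z$ by $1+\varepsilon\phi$. At $\varepsilon=0$, the second derivative of $H(Z)$ is $-\E\phi^2$ and that of $\Phi(z_i)$ is $2\E(\E[\phi\mid Y])^2$. All other terms are convex in $\varepsilon$. Hence $\E(\E[\phi\mid Y])^2\le\frac12\E\phi^2$. Passing to the adjoint operator, $\Var\E[\psi\mid z_i]\le\frac12\Var\psi$ for every square integrable function $\psi$ of $Y$. Equivalently,
\[
\Var\E[\psi\mid z_i]\le\E\Var(\psi\mid z_i).
\]
Gaussian smoothing is invertible on polynomials. So, given $p$, there is a polynomial $\psi$ with $\E\psi(v+\sqrt Kg)=p(v)$ for all $v\in\mathbb R^N$. The Hermite expansion gives $\Var\psi(v+\sqrt Kg)=\sum_{k\ge1}K^k\|\nabla^kp(v)\|^2/k!$, and (iii) follows.
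\end{proof}

The cumulant tensors $\kappa_j$ and the Appell tensors $\mathcal A_j(v)$ of $z$ are the symmetric tensors defined by the power series
\[
\log\E e^{\ip uz}=\sum_{j\ge1}\frac{\ip{\kappa_j}{u^{\otimes j}}}{j!},\qquad
\frac{e^{\ip uv}}{\E e^{\ip uz}}=\sum_{j\ge0}\frac{\ip{\mathcal A_j(v)}{u^{\otimes j}}}{j!}.
\]
For log-concave measures, Poincar\'e inequalities are related to these tensors in \cite{bk,lz}, and to the distribution of inner products in \cite{jlv}. The next two lemmas use the same connections in a discrete setting.

\begin{lemma}\label{lem-tensor}
Let $z\in\{0,\pm1\}^N$ be $K$-regular, where $N\ge16$, and put $L=\sqrt{2K}$. Then $\|\kappa_j\|\le(j-1)!\,L^{j-1}\sqrt N$. If $\E z=0$, then every symmetric tensor $Q$ of order $j$ satisfies
\[
\big(\E\ip Q{z^{\otimes j}}^2\big)^{1/2}\le2\,j!\,(LN^{1/4})^j\|Q\|.
\]
\end{lemma}
\begin{proof}
We first show by induction on $j$ that
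\begin{equation}\label{eq-appell}
\E\ip Q{\mathcal A_j(z)}^2\le j!^2(2K)^j\|Q\|^2 .
\end{equation}
This is clear for $j=0$. For $j\ge1$, the generating function shows that $p=\ip Q{\mathcal A_j}$ has mean zero and that
\[
\partial_{a_1}\cdots\partial_{a_k}p=\frac{j!}{(j-k)!}\ip{Q_{a_1\dots a_k}}{\mathcal A_{j-k}},
\]
where $Q_{a_1\dots a_k}$ is the slice of $Q$ with $k$ indices fixed. By regularity and induction, $\E p^2\le j!^2\|Q\|^2\sum_{k=1}^jK^k(2K)^{j-k}/k!$. This gives (\ref{eq-appell}), since $e^{1/2}-1<1$.

Differentiating the series of cumulants shows that the $a$th slice of $\kappa_j$ is $\E[z_a\mathcal A_{j-1}(z)]$. By (\ref{eq-appell}) and the Cauchy--Schwarz inequality, its norm is at most $(j-1)!\,L^{j-1}$. This proves the first bound.

If $\E z=0$, it follows that $\|\kappa_j\|\le(j-1)!\,(LN^{1/4})^j$ for all $j\ge1$. The tensor $\E z^{\otimes l}$ is a sum of products of cumulant tensors, taken over the partitions of an $l$-set. The sum of $\prod_{\text{blocks }B}(|B|-1)!$ over these partitions is $l!$. Hence $\|\E z^{\otimes l}\|\le l!\,(LN^{1/4})^l$. Finally,
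\[
\ip Q{z^{\otimes j}}=\sum_{k=0}^j\binom jk\ip Q{\mathcal A_k(z)\otimes\E z^{\otimes(j-k)}},
\]
and by (\ref{eq-appell}) the $k$th term has $L^2$-norm at most $j!\,(LN^{1/4})^jN^{-k/4}\|Q\|$.
\end{proof}

\begin{lemma}\label{lem-anti}
Let $N$ be sufficiently large and $K=N^{1/100}$. Let $z,z'\in\{0,1\}^N$ be independent and $K$-regular, and let $J$ be a diagonal matrix of signs. If
\[
\tau=\E\ip{z-\E z}{J(z'-\E z')}^2\ge N/K^3,
\]
then $\ip z{Jz'}$ takes each value with probability at most $N^{-1/50}$.
\end{lemma}
\begin{proof}
Let $z''$ be an independent copy of $z'$ and put $w=J(z'-z'')$. By the Cauchy--Schwarz inequality, $\Prob(\ip z{Jz'}=b)^2\le\Prob(\ip zw=0)$. The vector $w$ has mean zero and is $2K$-regular by the Efron--Stein inequality.

Let $\kappa_j$ be the cumulant tensors of $z$. For fixed $w$, the cumulants of $\ip zw$ are $s_j(w)=\ip{\kappa_j}{w^{\otimes j}}$. By Lemma~\ref{lem-tensor}, the $L^2$-norm of $s_j$ is at most $2j!^2(4K)^jN^{1/2+j/4}$. So, outside an event of probability $\sum_{j\ge3}K^{-2j}=O(K^{-6})$,
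\[
|s_j(w)|\le2j!^2(4K^2)^jN^{1/2+j/4}\quad\text{for all }j\ge3.
\]
Regularity for linear polynomials shows that the matrix $\kappa_2$ has eigenvalues at most $K$. Thus $\|\kappa_2w\|^2\le K^2N$ and $\|\kappa_2\|^2\le KN$, and the regularity of $w$ gives $\Var s_2\le16K^3N$. Since $\E s_2=2\tau$, we have $s_2(w)\ge N/K^3$ outside an event of probability $16K^9/N$.

If $w$ avoids both events, then for all $j\ge3$
\[
\frac{|s_j(w)|}{s_2(w)^{j/2}}\le2j!^2(4K^{7/2})^jN^{-(j-2)/4}\le j!^2\Big(\frac{128K^{21/2}}{N^{1/4}}\Big)^{j-2}\le j!^2N^{-(j-2)/8}.
\]
By (F3), $\Prob(\ip zw=0)=O(N^{-1/24})$, which is less than $N^{-1/25}$.
\end{proof}

We will apply the following proposition to subsets of the coordinates. For this reason it allows any length $r$ and any prescribed changes of the distances.

\begin{proposition}\label{prop-approx}
For every sufficiently small $\delta>0$ there is $c(\delta)$ with the following property. Let $r\ge1$, let $M\ge c(\delta)r/\log(2r)$, and fix integers $b_{il}$. For a uniformly random $M\times r$ matrix $X$ over $A$, with probability at least $1-\exp(-\delta^{17}Mr)$, every $M\times r$ matrix $X'$ with
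\[
d(x'_i,x'_l)-d(x_i,x_l)=b_{il}\quad\text{for all }i,l
\]
differs from some monomial image of $X$ in fewer than $\delta Mr$ entries.
\end{proposition}
\begin{proof}
Put $\theta=\delta^{17}$, $N=2qr$ and $K=\max(N^{1/100},1/\theta)$. Assume that the statement fails. For each exceptional $X$ choose one $X'$ violating the conclusion, and let $\mathcal F$ be the set of the resulting tuples $(z_1,\dots,z_M)$. Take $Z$ from Lemma~\ref{lem-regular}. From now on $X$ and $X'$ have the law induced by $Z$. As $X$ determines $Z$,
\begin{equation}\label{eq-entropy}
\sum_iH(x_i)\ge H(Z)\ge Mr\log q-O(\theta Mr).
\end{equation}

\emph{Step 1: most pairs of rows interact weakly.}
Let $\tau_{il}$ be the quantity $\tau$ of Lemma~\ref{lem-anti} for independent copies of $z_i$ and $z_l$. Let $p_{il}$ be the probability that these copies satisfy $\ip{z_i}{Jz_l}=b_{il}$. By (\ref{eq-form}) and (F1), $I(z_i;z_l)\ge\log(1/p_{il})$.

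Suppose that $\tau_{il}>\theta N$. If $N$ is large in terms of $\theta$, Lemma~\ref{lem-anti} gives $I(z_i;z_l)\ge\frac1{50}\log N$. For the finitely many other $N$, note that the centered product defining $\tau_{il}$ is orthogonal to all functions of a single copy. Therefore
\[
\theta N<\tau_{il}\le\E(\ip{z_i}{Jz_l}-b_{il})^2\le N^2(1-p_{il})\le N^2I(z_i;z_l),
\]
with the expectation taken over independent copies. In both cases $I(z_i;z_l)/\log N$ is bounded below in terms of $\theta$. By Lemma~\ref{lem-regular}(ii), if $c(\delta)$ is large enough, then $\tau_{il}\le\theta N$ for all but $\theta M^2$ pairs $(i,l)$.

\emph{Step 2: correlations of $x'$ with a uniform word.}
Couple each $x_i$ with a uniform $y_i\in A^r$ as in (F2). Let $(x,x',y)$ denote $(x_i,x'_i,y_i)$ for a uniformly random index $i$. By (\ref{eq-entropy}), $\E\, d(x,y)=O(\theta^{1/2}r)$.

Fix $T\subseteq\{1,\dots,r\}$. Let $\xi$ be the vector $e(y)-\E e(y)$ with the blocks outside $T$ set to zero, and define $\xi_i$ from $y_i$ in the same way. Their covariance matrix is $1/q$ times a projection of rank $(q-1)|T|$. Hence, for every random vector $\zeta$,
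\begin{equation}\label{eq-bessel}
\|\E\,\zeta\otimes\xi\|^2\le\E\|\zeta\|^2/q,
\end{equation}
and likewise for $\xi_i$.

Write $z_i-\E z_i=(\alpha_i,\alpha'_i)$, and put $P_i=\E\,\alpha_i\otimes\xi_i$ and $P'_i=\E\,\alpha'_i\otimes\xi_i$. Taking the data of rows $i$ and $l$ independent,
\[
\ip{P_i}{P_l}-\ip{P'_i}{P'_l}=\E\big[(\ip{\alpha_i}{\alpha_l}-\ip{\alpha'_i}{\alpha'_l})\ip{\xi_i}{\xi_l}\big].
\]
The absolute value of this is at most $\sqrt{\tau_{il}r}$, and also at most $r$ by (\ref{eq-bessel}). Averaging over $i$ and $l$ gives
\[
\|\E\, e(x)\otimes\xi\|^2-\|\E\, e(x')\otimes\xi\|^2=O(\theta^{1/2}r).
\]
By (\ref{eq-bessel}), the tensor $\E\, e(x)\otimes\xi$ is within $O(\theta^{1/4}\sqrt r)$ of $\E\, e(y)\otimes\xi$, which is the covariance matrix of $\xi$. So, for every $T$,
\begin{equation}\label{eq-corr}
\|\E\, e(x')\otimes\xi\|^2\ge\frac{q-1}{q^2}|T|-O(\theta^{1/4}r).
\end{equation}

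\emph{Step 3: most coordinates of $x'$ copy a coordinate of $y$.}
In this step and the next, subscripts of $x'$ and $y$ denote coordinates. Let $u$ be the indicator of the event $x'_j=b$. Let $\ell$ be its best mean square approximation of the form $1/q+\sum_k\phi_k(y_k)$ with $\E\phi_k=0$, and put $\varepsilon_{jb}=\E(u-\ell)^2$. The sum of $(u-1/q)^2$ over all $(j,b)$ equals $(q-1)r/q$. The sum of $\E(\ell-1/q)^2$ equals $q$ times the left side of (\ref{eq-corr}) for $T=\{1,\dots,r\}$. Hence $\sum_{j,b}\varepsilon_{jb}=O(\theta^{1/4}r)$.

We need a weak form of the Friedgut--Kalai--Naor theorem \cite{fkn}: if $\varepsilon=\varepsilon_{jb}$ is small, then $u$ agrees with the indicator of some event $y_k=a$ up to probability $O(\sqrt\varepsilon)$. To prove it, put $v_k=\E\phi_k^2$ and $v=\sum v_k$. We have $\E u=1/q+O(\sqrt\varepsilon)$, and so $v=(q-1)/q^2+O(\sqrt\varepsilon)$. Since $\phi_k^2\le qv_k$, Hoeffding's inequality gives $\E\ell^6=O(1)$. From $\ell^2-\ell=(\ell-u)(\ell+u-1)$ and the Cauchy--Schwarz inequality we get $\E(\ell^2-\ell)^2=O(\sqrt\varepsilon)$. On the other hand, by orthogonality,
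\[
\E(\ell^2-\ell)^2\ge4\sum_{k<k'}v_kv_{k'}\ge2v\,(v-\max_kv_k).
\]
So $u$ is approximated by a function of a single $y_k$ with mean square error $O(\sqrt\varepsilon)$. Round this function to $\{0,1\}$. Comparing means shows that the result is the indicator of exactly one symbol, as claimed.

Call $j$ good if $\varepsilon_{jb}\le\theta^{1/8}$ for all $b$. All but $O(\theta^{1/8}r)$ coordinates are good. Two events of the form $y_k=a$ are either disjoint, in which case they have the same $k$, or meet with probability at least $q^{-2}$. For fixed $j$ the events $x'_j=b$ are disjoint. So each good $j$ has a coordinate $\pi(j)$ and a permutation $g_j$ of $A$ with
\[
\Prob\big(x'_j\ne g_j(y_{\pi(j)})\big)=O(\theta^{1/16}).
\]

\emph{Step 4: the map $\pi$ is almost bijective.}
Let $T$ be the complement of the image of $\pi$. The word $x'$ is within expected distance $O(\theta^{1/16}r)$ of a word that depends only on the coordinates of $y$ outside $T$. By (\ref{eq-bessel}), the left side of (\ref{eq-corr}) is $O(\theta^{1/16}r)$. Thus $|T|=O(\theta^{1/16}r)$.

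Choose $r-|T|$ good coordinates on which $\pi$ is injective, and complete their data to a monomial map $h$. Then $\E\, d(x',h(x))=O(\delta^{17/16}r)<\delta r$. But for every member of $\mathcal F$, the matrices $X'$ and $h(X)$ differ in at least $\delta Mr$ entries. This is a contradiction.
\end{proof}

\section{Extension theorem for almost all codes}

It remains to exclude isometries that are close to a monomial map but not equal to it. For a vector $w$ with blocks $w_1,\dots,w_n:A\to\mathbb Z$, write $w(y)=\ip w{e(y)}=\sum_jw_j(y_j)$. Let $B_a$ be the set of functions $A\to\{-a,\dots,a\}$ with sum zero.

The proof of the next lemma adapts the coordinatewise Fourier argument of Rao and Yehudayoff \cite{ry}.

\begin{lemma}\label{lem-sample}
Let $a\ge2$, let $n$ be large in terms of $a$ and $q$, and put $s=\lceil11n\log|B_a|/\log n\rceil$. Let $S\subseteq A^n$ have at least $e^{-k}q^n$ elements. Choose $s$ pairs $(y,y')$ from $S\times S$ uniformly and independently. The expected number of $w\in B_a^n$ with $w(y)=w(y')$ for all the pairs is $\exp(O(s+k\log a))$.
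\end{lemma}
\begin{proof}
Let $y$ be uniform on $S$ and let $p_j$ be the law of $y_j$ given $y_{<j}$. Call $j$ \emph{poor} if $p_j(b)<1/(2q)$ for some $b\in A$, and let $\nu(y)$ be the number of poor coordinates. The variable $(qp_j(y_j))^{-1/2}$ has conditional mean
\[
1-\tfrac12\sum_b\big(\sqrt{p_j(b)}-q^{-1/2}\big)^2 .
\]
This is at most $1$, and at most $e^{-1/(24q)}$ for poor $j$. The product of these variables is $(|S|/q^n)^{1/2}\ge e^{-k/2}$. Hence $\E e^{\nu/(24q)}\le e^{k/2}$. So $\nu\le\nu_0=24q(k+\log n)$ with probability at least $1-1/n$.

For an angle $t\in[0,2\pi)$ put $f_j=\E[\exp(\mathrm it\sum_{l\ge j}w_l(y_l))\mid y_{<j}]$. Define $\lambda_j\in[0,1]$ by
\[
|f_j|^2=(1-\lambda_j)\,\E[\,|f_{j+1}|^2\mid y_{<j}],
\]
with $\lambda_j=1$ if the last expectation is zero. Then $\lambda_j$ depends only on $t$, $y_{<j}$ and $w_{\ge j}$, and $|f_1|^2=\E_y\prod_j(1-\lambda_j)$.

Call $t$ good if $|e^{\mathrm itc}-1|\ge n^{-1/10}$ for $c=1,\dots,4a$. Fix a good $t$, a prefix $y_{<j}$ for which $j$ is not poor, and $w_{>j}$. We claim that at most one $w_j\in B_a$ gives $\lambda_j<n^{-1/4}$. Indeed, normalize $e^{\mathrm itw_j(y_j)}f_{j+1}$, as a function of $y_j$, to have mean square $1$ under $p_j$. Its variance is $\lambda_j$, so all its values are within $O(n^{-1/8})$ of one number of modulus $1$. If this holds for two blocks $w_j\ne w'_j$, then $e^{\mathrm it(w_j-w'_j)}$ is constant on $A$ up to $O(n^{-1/8})$. But $w_j-w'_j$ is nonzero with sum zero, so two of its values differ by an integer between $1$ and $4a$. This contradicts the choice of $t$.

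Let $G$ be the event that a uniform $t$ is good and $\nu(y)\le\nu_0$. Its complement has probability $O(an^{-1/10})\le n^{-1/11}$. On $G$, summing first over $w_1$, then over $w_2$, and so on, we get
\[
\sum_{w\in B_a^n}\prod_j(1-\lambda_j)^s\le|B_a|^{\nu_0}\big(1+|B_a|e^{-sn^{-1/4}}\big)^n\le2|B_a|^{\nu_0}.
\]
For one random pair,
\[
\Prob(w(y)=w(y'))=\E_t|f_1|^2\le n^{-1/11}+\E_{t,y}\,\id_G\prod_j(1-\lambda_j).
\]
Raise this to the power $s$, apply Jensen's inequality and sum over $w$. The result is at most $2^s(|B_a|^nn^{-s/11}+2|B_a|^{\nu_0})=\exp(O(s+k\log a))$.
\end{proof}

A \emph{pattern} is a matrix whose entries are blocks of the form $\id_b-\id_c$ with $b,c\in A$. The rows $\Delta_i$ of Proposition~\ref{prop-criterion} form the pattern of the pair $(X,X')$. The \emph{weight} of a column is the number of its nonzero entries. A pattern with $m$ rows is \emph{$\beta$-sparse} if all its columns have weight at most $\beta m$. For a uniform $y\in A^n$ put
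\[
\conc\Delta=\max_{v_1,\dots,v_m}\Prob\big(\Delta_i(y)=v_i\text{ for all }i\big).
\]
Replacing columns by zero columns does not decrease $\conc\Delta$, as one sees by conditioning on the corresponding coordinates of $y$.

Sparse vectors gain entropy under addition. We show this with the chain rule, used as in \cite{gilmer}.

\begin{lemma}\label{lem-sum}
Let $a\ge2$ and let $w$ be a random pattern with one row, such that $\Prob(w_j\ne0)\le1/(16a)$ for all $j$. If $w^1,\dots,w^a$ are independent copies of $w$, then
\[
H(w)=O\Big(\frac{\log a}a\Big)\,H(w^1+\dots+w^a).
\]
\end{lemma}
\begin{proof}
First let $u_1,\dots,u_a$ be any independent pattern entries. Put $p_l=\Prob(u_l\ne0)$, $p=\sum p_l$ and $\Lambda=\{l\mid p-p_l\le1/8\}$. We claim that
\begin{equation}\label{eq-sum}
\sum_{l\in\Lambda}H(u_l)=O(\log a)\,H(u_1+\dots+u_a).
\end{equation}
This is clear if $|\Lambda|\le1$ or $p=0$. Otherwise $0<p\le1/4$, and the sum is nonzero with probability between $3p/4$ and $p$. Its entropy is then at least $\frac34p\log(1/p)$. On the other hand,
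\[
\sum_lH(u_l)\le\sum_lp_l\log(eq^2/p_l)\le p\log(eq^2a/p),
\]
which proves (\ref{eq-sum}).

Apply (\ref{eq-sum}) to $u_l=w^l_j$, conditionally on $w^1_{<j},\dots,w^a_{<j}$. The event $l\in\Lambda$ is independent of $w^l$, and has probability at least $1/2$ by Markov's inequality. Taking expectations,
\[
\tfrac a2H(w_j\mid w_{<j})=O(\log a)\,H\Big(\sum_lw^l_j\Bigm|w^1_{<j},\dots,w^a_{<j}\Big).
\]
The last entropy can only grow if we condition on $\sum_lw^l_{<j}$ instead. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem-count}
For $0<\beta\le1/32$ there is $c(\beta)$ such that the following holds for all large $n$, all $m\ge c(\beta)n/\log n$ and all integers $k\ge1$. The number of $\beta$-sparse $m\times n$ patterns with $\conc\Delta\ge e^{-k}$ is at most
\[
\exp\big(O(\beta\log^2(1/\beta)\,mk)\big).
\]
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of these patterns. Put $a=\lfloor1/(16\beta)\rfloor$, take $s$ from Lemma~\ref{lem-sample}, and choose $c(\beta)$ so that $s\le\beta m$.

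Each $\Delta\in\mathcal D$ has a set $S_\Delta$ of at least $e^{-k}q^n$ words on which all its rows are constant. For a sequence $Y$ of $s$ pairs of words, let $W_Y$ be the set of $w\in B_a^n$ that take equal values on the two words of each pair. By Lemma~\ref{lem-sample} there is $R=O(s+k\log a)$ such that, for each $\Delta$, at least half of the $Y\in S_\Delta^{2s}$ have $|W_Y|\le e^R$. By double counting, one such $Y$ lies in $S_\Delta^{2s}$ for all $\Delta$ in a subfamily $\mathcal D'$ with
\[
|\mathcal D'|\ge\tfrac12e^{-2sk}|\mathcal D|.
\]
All rows of the members of $\mathcal D'$ lie in $W_Y$. Since $sk\le\beta mk$, it suffices to bound $|\mathcal D'|$.

Suppose that $k\ge s$. Let $w$ be a random row of a random member of $\mathcal D'$, both chosen uniformly. A sum of $a$ copies of $w$ lies in $W_Y$, so its entropy is at most $R=O(k\log a)$. By Lemma~\ref{lem-sum},
\[
\log|\mathcal D'|\le mH(w)=O(mk\,a^{-1}\log^2a),
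\]
as required.

Suppose that $k<s$. View $\Delta\in\mathcal D'$ as a real $m\times qn$ matrix with $n$ blocks of columns. Call $j$ a pivot if the $j$th block is not contained in the span of the earlier ones. The columns of a block sum to zero, so for a pivot they are not all equal modulo that span. Reveal $y_n,y_{n-1},\dots$ in this order. For $\Delta e(y)$ to take a given value, each pivot must pass a test of conditional probability at most $1-1/q$. Hence there are at most $qk$ pivots, and $\Delta$ has rank at most $q^2k$.

The row space of $\Delta$ is spanned by elements of $W_Y$, so there are at most $e^{q^2kR}$ choices for it. It determines the pivots, and it expresses the remaining blocks through them. Each pivot block is a column of weight at most $\beta m$ and can be chosen in $\exp(O(\beta m\log(1/\beta)))$ ways. Therefore
\[
\log|\mathcal D'|=O\big(sk\log a+\beta mk\log(1/\beta)\big)=O\big(\beta mk\log(1/\beta)\big).\qedhere
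\]
\end{proof}

\begin{theorem}\label{thm-main}
Fix an alphabet $A$ with $q\ge2$ elements.
\begin{enumerate}
\item[(i)] There are $c_1,c_2>0$ such that, for all large $n$ and all $M$ with $c_1n/\log n\le M\le q^n$, the proportion of codes in $A^n$ with $M$ words that have an unextendable isometry is at most $e^{-c_2M}$.
\item[(ii)] Let $\varepsilon>0$ be fixed and $n\to\infty$. If $M/\log n\to\infty$ and $M\le(4-\varepsilon)n/\log_qn$, then this proportion tends to $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $X$ be a uniformly random $M\times n$ matrix over $A$. We begin with (i). The constant $c_1$ is chosen last, large enough for Proposition~\ref{prop-approx} and for the finitely many applications of Lemma~\ref{lem-count} below.

Split the row indices into two fixed halves, each of size at least $M/3$. The \emph{level} of an $M\times n$ pattern is the least integer $k\ge1$ such that both halves have $\conc\ge e^{-k}$. Setting columns to zero does not increase the level. The halves of a $\beta$-sparse pattern are $3\beta$-sparse. So, by Lemma~\ref{lem-count}, for fixed $\beta\le1/96$,
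\begin{equation}\label{eq-patterns}
\#\{\beta\text{-sparse patterns of level at most }k\}\le e^{\omega(\beta)Mk},
\end{equation}
where $\omega(\beta)=c_0\beta\log^2(1/\beta)$ and $c_0$ depends only on $q$.

Say that $\Delta$ \emph{occurs} if it is the pattern of $(X,X')$ for some $X'$ isometric to $X$. A nonzero pattern of level $k$ has a half with $\conc\le e^{-k/q}$. For $k\ge2$ this follows from the minimality of $k$. For $k=1$ it holds because a nonzero half has $\conc\le1-1/q$. Fix the rows of $X$ in that half. Equation (\ref{eq-linear}) then prescribes $\Delta_i(x_l)$ for every $i$ in that half and every $l$ in the other. Hence
\begin{equation}\label{eq-occur}
\Prob(\Delta\text{ occurs})\le e^{-Mk/(3q)}.
\end{equation}

Fix $\beta_0\le1/96$ with $\omega(\beta_0)\le1/(12q)$, and call a column \emph{heavy} if its weight exceeds $\beta_0M$. Put $\gamma=1/(36q\log q)$ and $\beta_t=2^{-t}\beta_0$. Let $t_0$ be a large integer depending only on $q$, and put $\delta=t_0^{-4}$. Since $\omega(\beta_t)$ decays exponentially in $t$, we may assume that $\omega(\beta_{t_0})/\gamma\le\delta^{17}/2$. We exclude three events.

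\emph{Event 1: for some $k$, a nonzero pattern of level $k$ with at most $\gamma k$ heavy columns occurs.}
The heavy columns and their positions can be chosen in at most $(nq^{2M})^{\gamma k}\le e^{Mk/(12q)}$ ways. The rest of the pattern is counted by (\ref{eq-patterns}). By (\ref{eq-occur}), the event has probability at most $\sum_{k\ge1}e^{-Mk/(6q)}$.

\emph{Event 2: for some $k$ and some $0\le t<t_0$, a $\beta_t$-sparse pattern of level at most $k$ with at least $2\omega(\beta_t)Mk$ nonzero entries matches $X$.}
Here matching means that $X$ has the symbol $b$ wherever the pattern has a nonzero entry $\id_b-\id_c$. Each such entry matches independently with probability $1/q$. By (\ref{eq-patterns}), the event has probability at most $\sum_{t,k}\exp(-(2\log q-1)\omega(\beta_t)Mk)$.

\emph{Event 3: there are a matrix $X'$ isometric to $X$ and a set $T$ of $r\ge1$ columns with two properties. First, the pattern of $(X,X')$, with the columns in $T$ set to zero, is $\beta_{t_0}$-sparse and has level at most $r/\gamma$. Second, the submatrix $X'_T$ differs from every monomial image of $X_T$ in at least $\delta Mr$ entries.}
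Fix $T$ and the pattern outside $T$, and condition on the columns of $X$ outside $T$. This determines $X'$ outside $T$. Since $X'$ is isometric to $X$, it also determines the differences $b_{il}$ between the distances in $X'_T$ and in $X_T$. The matrix $X_T$ is still uniform. By Proposition~\ref{prop-approx} and (\ref{eq-patterns}), the event has probability at most $\sum_{r\ge1}n^r\exp(-\delta^{17}Mr/2)$.

The three events together have probability at most $e^{-cM}$, for some $c>0$ depending only on $q$. Suppose that none of them holds, and let $X'$ be isometric to $X$. Replace $X'$ by its monomial image that differs from $X$ in the fewest entries. Assume that the pattern of $(X,X')$ is nonzero. Let $k$ be its level and $h$ the number of its heavy columns.

Since Event 1 fails, $h>\gamma k$. For $t<t_0$, keep only the columns with weight in $(\beta_{t+1}M,\beta_tM]$. The resulting pattern is $\beta_t$-sparse, has level at most $k$ and matches $X$. Since Event 2 fails, the number of these columns is at most
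\[
4\omega(\beta_t)k/\beta_t=O((t+1)^2h).
\]
So the set $T$ of columns of weight above $\beta_{t_0}M$ has size $r$ with $h\le r=O(t_0^3h)$. The matrices $X_T$ and $X'_T$ differ in at least $\beta_0Mh$ entries, which is at least $\delta Mr$ because $t_0$ is large. By the choice of $X'$, no monomial map of the columns in $T$ reduces this number. Also $k\le r/\gamma$. Thus Event 3 holds, which is a contradiction.

We have shown that, with probability at least $1-e^{-cM}$, every matrix isometric to $X$ is a monomial image of $X$. To pass to codes, draw random words until $M$ distinct ones have appeared. This gives a uniformly random code with $M$ words. If it is not rigid, the conclusion fails for the matrix of the first $M'$ draws, for some $M'\ge M$. The sum of $e^{-cM'}$ over $M'\ge M$ is at most $e^{-cM/2}$, which proves (i).

We turn to (ii). Here $M=o(n)$. By Hoeffding's inequality, with probability tending to $1$ all distances between different rows of $X$ are within $\sqrt{n\log n}$ of $(1-1/q)n$. In particular, the rows are distinct. The number of such distance matrices is at most
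\[
(2\sqrt{n\log n}+1)^{M^2/2}\le q^{(1-\varepsilon/4+o(1))Mn}.
\]
Each of them belongs to at most $n!\,q!^n=q^{o(Mn)}$ matrices of rigid codes, since these are monomial images of one another. So only $o(q^{Mn})$ matrices give rigid codes.
\end{proof}

\begin{remark}
The theorem determines the threshold up to a constant factor only. We expect that (i) holds for $M\ge(4+\varepsilon)n/\log_qn$, but our proof gives a much larger constant.
\end{remark}

\section{Extension theorem for MDS codes}

A code has \emph{strength} $t$ if any $t$ or fewer coordinates of a uniformly random codeword $c$ are independent and uniform. Equivalently, its dual distance exceeds $t$. In this section expectations are taken over $c\in C$, and we regard $V_{j,a}$ and $U_{j,a}$ as subsets of $C$.

\begin{lemma}\label{lem-strength}
Let $C$ have strength $2$ and let $f:C\to A^n$ be an isometry. For every $(j,b)$ there are probability distributions $p_1,\dots,p_n$ on $A$ such that the indicator $u$ of $U_{j,b}$ satisfies
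\begin{equation}\label{eq-degree-one}
u(c)=\frac1q+\sum_{i=1}^n\Big(p_i(c_i)-\frac1q\Big),\qquad p_i(a)=\E[u\mid c_i=a].
\end{equation}
If for every $(j,b)$ one of these distributions is a point mass, then $f$ extends to a monomial map.
\end{lemma}
\begin{proof}
Read (\ref{eq-isometry}) as an equality of positive semidefinite matrices. Comparing column spaces shows that the functions $\id_{U_{j,b}}$ and the functions $\id_{V_{i,a}}$ have the same span. Summing all the entries gives $\sum_{j,b}|U_{j,b}|^2=n|C|^2/q$. By the Cauchy--Schwarz inequality this forces $|U_{j,b}|=|C|/q$.

So $u-1/q$ is a sum of functions of single coordinates, each with mean zero. Conditioning on $c_i$ identifies them as in (\ref{eq-degree-one}). The numbers $p_i(a)$ are nonnegative and have sum $q\,\E u=1$.

If $p_i(a)=1$, then $V_{i,a}\subseteq U_{j,b}$, and the two sets are equal because they have the same size. Suppose that this happens for every $(j,b)$. Sets $V_{i,a}$ with different $i$ intersect, so each partition $\{U_{j,b}\}_b$ is one of the partitions $\{V_{i,a}\}_a$. Every $i$ appears, because the two spans agree and centered functions of different coordinates are orthogonal. Proposition~\ref{prop-criterion} completes the proof.
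\end{proof}

\begin{theorem}\label{thm-strength}
A code $C\subseteq A^n$ is rigid in each of the following cases:
\begin{enumerate}
\item[(a)] $C$ has strength $3$ and $q\ge3$;
\item[(b)] $C$ has strength $4$;
\item[(c)] $C$ has strength $2$ and $q>(n-1)^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $u$ and $p_i$ from Lemma~\ref{lem-strength} and put $\phi_i=p_i(c_i)-1/q$. We must find a point mass among the $p_i$.

(a) As $u$ is an indicator with mean $1/q$, we have $\E(u-1/q)^3=(1-2/q)\E(u-1/q)^2$. By strength $3$, both moments are sums over the coordinates. So the numbers
\[
\Big(1-\frac2q\Big)\E\phi_i^2-\E\phi_i^3=\frac1{2q^2}\sum_{a\ne a'}\big(p_i(a)-p_i(a')\big)^2\big(1-p_i(a)-p_i(a')\big)
\]
have sum zero. To check this identity, expand both sides: each is $1/q$ times $(1+1/q)\sum_ap_i(a)^2-\sum_ap_i(a)^3-1/q$.

All terms on the right are nonnegative, so they all vanish. Thus any two unequal values of $p_i$ have sum $1$. Since $u$ is not constant, $p_i(a)>p_i(a')$ for some $i,a,a'$. Then a third symbol has probability $0$, and comparing $a$ with it gives $p_i(a)=1$.

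(b) For $i\ne l$, strength $4$ gives $0=\E[(u^2-u)\phi_i\phi_l]=2\,\E\phi_i^2\,\E\phi_l^2$. So only one $\phi_i$ is nonzero. Then $u=p_i(c_i)$, and $p_i$ is a point mass.

(c) If $p_i(a)<1$, some codeword has $c_i=a$ and $u(c)=0$. Then (\ref{eq-degree-one}) gives $p_i(a)\le(n-1)/q$. If this holds for all $i$ and $a$, a codeword with $u(c)=1$ gives $1+(n-1)/q\le n(n-1)/q$, that is, $q\le(n-1)^2$.
\end{proof}

An MDS code of dimension $k\ge1$ is a code with $q^k$ words and minimum distance $n-k+1$. It projects bijectively onto any $k$ coordinates, so it has strength $k$.

\begin{theorem}\label{thm-mds}
Let $C\subseteq A^n$ be any MDS code of dimension $k\ne2$. Then $C$ is rigid if and only if $(q,n,k)\ne(2,4,3)$.
\end{theorem}
\begin{proof}
For $k=1$, each column of $C$ and of an isometric image of $C$ separates all the words, so Proposition~\ref{prop-criterion} applies. Theorem~\ref{thm-strength} covers all $k\ge3$, except when $q=2$ and $k=3$. In that case $n\le4$, since otherwise puncturing would give eight disjoint balls of size six in $\{0,1\}^5$. For $n=3$ the code is $A^3$, which has strength $4$. For $n=4$ it is a monomial image of the code in Example~\ref{ex-even}.
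\end{proof}

Suppose that $A$ is a module or a group, and that the MDS code and the isometry respect this structure. Then the permutations $g_j$ of the extension are automorphisms, because each coordinate maps $C$ onto $A$. Together with the classical theorem for the exceptional code, this recovers Theorem~\ref{thm-dyshko}.

For MDS codes of dimension $2$, case (c) of Theorem~\ref{thm-strength} is Bruck's uniqueness bound for nets \cite{bruck}. Additive isometries of such codes are studied in \cite{d-mds}. The familiar derivable nets show that (c) is sharp and that strength $2$ does not suffice in (a). Let $A=\mathbb F_s^2$, and encode a $2\times2$ matrix $P$ over $\mathbb F_s$ by the vectors $Pv$, where $v$ runs through representatives of the $s+1$ points of the projective line. This is an MDS code of dimension $2$ with $q=(n-1)^2$. Distances depend only on the rank of the difference, so transposition is an isometry. It does not extend, since it maps the set $\{P\mid Pv=0\}$ onto a set on which no coordinate is constant.

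\end{document}
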